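\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\mcf}{\operatorname{mcf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Clique colouring of geometric graphs in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The clique chromatic number of a graph is the least number of colours needed to colour its vertices so that every maximal clique with at least two vertices receives more than one colour. We show that its maximum over geometric (unit ball) graphs in $\R^d$ is $2^{\Theta(d)}$. More precisely, the maximum lies between $(2/\sqrt3-o(1))^d$ and $(1+\sqrt2+o(1))^d$. The previous lower bound was exponential in $\sqrt d$. We also find the order of the exponent for geometric graphs of given girth.
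\end{abstract}

\section{Introduction and main results}

Let $G=(V,E)$ be a finite graph, with chromatic number $\chi(G)$. A set $S\subseteq V$ is \emph{maximal-clique-free} if no maximal clique of $G$ with at least two vertices lies inside $S$. A \emph{clique colouring} is a partition of $V$ into such sets, and the \emph{clique chromatic number} $\chi_c(G)$ is the least possible number of parts. Write $\mcf(G)$ for the size of a largest maximal-clique-free set. Independent sets are maximal-clique-free, so
\begin{equation}\label{eq:basic}
|V|/\mcf(G)\le\chi_c(G)\le\chi(G).
\end{equation}
The last two quantities agree when $G$ has no triangle, but large cliques can drive them far apart.

\smallskip
The clique chromatic number is at most $3$ for planar graphs~\cite{MS}, is unbounded for perfect graphs~\cite{CPTT}, and is $O(\Delta/\log\Delta)$ for graphs of maximum degree $\Delta$~\cite{JMRS}. For binomial random graphs it was studied by McDiarmid, Mitsche and Pra\l at~\cite{MMP}, and subsequently in~\cite{AK,LMW}, among other papers.

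A \emph{geometric graph} in $\R^d$ has a finite set of points as its vertices, two points being adjacent when their Euclidean distance is at most $1$. Let $\chi_c(\R^d)$ be the maximum clique chromatic number of such a graph. This parameter was introduced in~\cite{MMPgeo}, where it was shown that $3\le\chi_c(\R^2)\le9$ and first bounds were given in higher dimensions. Fox, Pach and Suk~\cite{FPS} then obtained
\[
2^{\Omega(\sqrt d)}\le\chi_c(\R^d)\le2^{O(d)}.
\]
We know of no later improvement. These bounds leave open whether the growth is exponential in $d$, and we prove that it is.

\smallskip
Our examples are random. The \emph{random geometric graph} $\G_d(n,L)$ is the geometric graph on $n$ independent uniform points of $[0,L]^d$. With $v$ denoting the volume of the unit ball of $\R^d$, put
\[
\rho=nv/L^d .
\]
This is essentially the expected degree of a point away from the boundary. For $g\ge3$ we also let $\chi_g(\R^d)$ be the maximum chromatic number of a geometric graph in $\R^d$ with no cycle of length at most $g$. Note that $\chi_g(\R^d)\le\chi_c(\R^d)$.

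\smallskip
Asymptotic notation refers to $d\to\infty$, and $d$ is always taken to be sufficiently large. An event holds \emph{with high probability} (whp) if its probability tends to $1$. Logarithms are natural.

Our main theorem has three parts, which concern arbitrary geometric graphs, random ones, and those of large girth.

\begin{theorem}\label{thm:main}
The following hold for all sufficiently large $d$.
\begin{itemize}
\item[(a)] $d^{-8}\,(2/\sqrt3)^d\le\chi_c(\R^d)\le d^3\,(1+\sqrt2)^d$.
\item[(b)] If $2d\le L\le d^2$ and $d^5\le\rho\le d^{-3}(2/\sqrt3)^d$, then whp $G\in\G_d(n,L)$ satisfies
\[
\frac{\rho}{30d^4}\le\chi_c(G)\le\chi(G)\le3\rho .
\]
\item[(c)] Fix $g\ge3$. Let $b_j=\big((1-1/j)\,j^{1/(j-1)}\big)^{1/2}$ and $c_g=\min_{3\le j\le g}b_j$. Then
\[
(c_g-o(1))^d\le\chi_g(\R^d)\le2+g^{\,d/\lfloor(g-1)/2\rfloor}.
\]
\end{itemize}
\end{theorem}

Since $2\log b_j\ge(\log j-1)/(j-1)$, we have $\log c_g=\Omega((\log g)/g)$. In particular $c_g>1$; for example, $c_3=(4/3)^{1/4}$. If we ignore the constants in the exponents, the theorem takes a simpler form.

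\begin{corollary}
We have $\chi_c(\R^d)=2^{\Theta(d)}$. Moreover $\log\chi_g(\R^d)=\Theta(d(\log g)/g)$ for $d\ge d_0(g)$, with absolute implied constants.
\end{corollary}

Thus the base of the exponential must tend to $1$ as the girth grows. Unit \emph{distance} graphs behave differently: Buci\'c and Davies~\cite{BD} showed that they can have chromatic number at least $(1.074+o(1))^d$ and arbitrarily large girth.

\smallskip
Let us explain the base $2/\sqrt3$ and outline the proof. Throughout the paper we write
\[
\ell=(\sqrt3/2)^d .
\]
Two unit balls whose centres are at distance $1$ share roughly a proportion $\ell$ of their volume. So for $\rho\ll1/\ell$ a typical edge lies in no triangle, even though each vertex may lie in exponentially many.

To exploit this we use the approach of McDiarmid, Mitsche and Pra\l at~\cite{MMP} for binomial random graphs, whose ancestor is the Ramsey argument of Erd\H os~\cite{E61}. If $S$ is maximal-clique-free, then every edge inside $S$ extends to a triangle through a vertex \emph{outside} $S$. One separates the randomness inside $S$ from that outside, shows that this event is extremely unlikely, and sums over $S$. In~\cite{MMP} the small probability comes from many edge-disjoint extensions, which are independent. We have no such independence, since the position of one point decides all of its edges. Instead we attach to each point an operator that counts the edges it could extend, and we control the sum of these operators by a matrix concentration inequality. The main work is a Fourier estimate for the variance (Lemma~\ref{lem:var}).

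\section{Preliminaries}

We collect three tools. For real symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite, and $\|X\|$ is the operator norm. The first tool is a form of the matrix Bernstein inequality.

\begin{lemma}\label{lem:matrix}
Let $X_1,\dots,X_n$ be independent copies of a random symmetric $m\times m$ matrix $X$ with $\|X\|\le1$, and let $\tau>0$. With probability at least $1-me^{-\tau}$,
\[
X_1+\dots+X_n\preceq n\,\E X+n\,\E X^2+\tau I .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\log\E e^{X}$. Tropp~\cite[Corollary 3.3]{Tropp} deduced from Lieb's concavity theorem that $\E\tr e^{H+X}\le\tr e^{H+\Lambda}$ for every fixed symmetric matrix $H$. Applying this to each $X_i$ in turn gives $\E\tr\exp(\sum_iX_i-n\Lambda)\le m$. By Markov's inequality, $\sum_iX_i-n\Lambda\preceq\tau I$ with the stated probability. Finally $\Lambda\preceq\E e^X-I\preceq\E X+\E X^2$, because $\log x\le x-1$ for $x>0$ and $e^x\le1+x+x^2$ for $|x|\le1$.
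\end{proof}

The second tool is the counting method of Kleitman and Winston~\cite{KW}, in the following form.

\begin{lemma}\label{lem:KW}
Let $0<\alpha\le1/2$ and $0<\beta\le1$. Let $H$ be a graph on $m$ vertices in which every set of $a>\alpha m$ vertices spans at least $\beta a^2/2$ edges. Let $k$ and $t$ be integers with $\beta^{-1}\log(1/\alpha)\le t\le\min\{k,\alpha m\}$. If $Y_1,\dots,Y_k$ are independent uniform vertices of $H$, then the probability that no two of them are adjacent is at most $2^k(2\alpha)^{k-t}$.
\end{lemma}

\begin{proof}
Given a set $I$ of vertices, start with $A=V(H)$ and $F=\emptyset$. While $|A|>\alpha m$, let $u$ be a vertex of maximum degree in $H[A]$, with ties broken by a fixed order. If $u\notin I$, delete $u$ from $A$. If $u\in I$, add $u$ to $F$, and delete $u$ and its neighbours from $A$. Call the final set $A(I)$.

Each addition to $F$ multiplies $|A|$ by at most $1-\beta$, so $|F|\le t$. The procedure runs identically on the input $F$, so $A(F)=A(I)$. If $I$ is independent, then $I\subseteq F\cup A(F)$.

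Hence, if no two $Y_i$ are adjacent, there is a set $J\subseteq[k]$ with $|J|\le t$ such that all the $Y_i$ lie in $F\cup A(F)$, where $F=\{Y_j:j\in J\}$. This set has at most $2\alpha m$ elements and is determined by $(Y_j)_{j\in J}$. So for each of the at most $2^k$ choices of $J$ the probability is at most $(2\alpha)^{k-t}$.
\end{proof}

The third tool concerns spheres. Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^d$. If $u$ has law $\sigma$ and $e$ is a unit vector, then $c=\ip ue$ has density
\begin{equation}\label{eq:density}
\gamma\,(1-c^2)^{(d-3)/2}\quad\text{on }[-1,1],\qquad\text{where }\gamma\le\sqrt d .
\end{equation}
Given $c$, the vector $u-ce$ is uniform on the sphere of radius $\sqrt{1-c^2}$ in $e^\perp$.

For $u$ uniform on the unit sphere of $\R^q$ we have $\E e^{i\ip\xi u}=\Omega_q(|\xi|)$, where
\[
\Omega_q(t)=\Gamma(q/2)\,(2/t)^{q/2-1}J_{q/2-1}(t).
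\]
We need two standard facts about Bessel functions~\cite{Watson}: that $|J_\nu(t)|\le1$ for $\nu\ge0$ and real $t\ge0$, and that $\Omega_q''+\frac{q-1}t\Omega_q'+\Omega_q=0$, with $\Omega_q(0)=1$ and $\Omega_q'(0)=0$.

\begin{lemma}\label{lem:bessel}
Let $q\in\{d-1,d\}$. Then $e^{-3t^2/(4q)}\le\Omega_q(t)\le e^{-t^2/(2q)}$ for $0\le t\le q/2$, and $|\Omega_q(t)|\le\ell$ for $t\ge q/2$.
\end{lemma}

\begin{proof}
For $t\ge q/2$, Stirling's formula gives
\[
|\Omega_q(t)|\le\Gamma(q/2)(4/q)^{q/2-1}=O\big(\sqrt q\,(2/e)^{q/2}\big).
\]
This is at most $\ell=(3/4)^{d/2}$, since $2/e<3/4$.

Before the first zero of $\Omega_q$, put $y=-\Omega_q'/\Omega_q$. The differential equation becomes $(t^{q-1}y)'=t^{q-1}(1+y^2)$, so
\begin{equation}\label{eq:riccati}
y(t)=t^{1-q}\int_0^t x^{q-1}\big(1+y(x)^2\big)\,dx .
\end{equation}
Thus $y(t)\ge t/q$. If $t>0$ and $y<1$ on $[0,t)$, then \eqref{eq:riccati} gives $y(t)<2t/q$. So $y$ cannot reach $1$ at any $t\le q/2$. It follows that $\Omega_q$ has no zero in $[0,q/2]$, and that $y(t)\le2t/q$ there. Substituting this into \eqref{eq:riccati} gives $y(t)\le t/q+4t^3/q^3$. Integrating, for $t\le q/2$ we obtain
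\[
\frac{t^2}{2q}\le-\log\Omega_q(t)\le\frac{t^2}{2q}+\frac{t^4}{q^3}\le\frac{3t^2}{4q}.\qedhere
\]
\end{proof}

We write $B(x,R)$ for the closed ball with centre $x$ and radius $R$. We shall use the estimates $v\ge(2/\sqrt d)^d$ and $v\ge d^{-1}(2\pi e/d)^{d/2}$, which follow from inscribing a cube and from Stirling's formula respectively.

\section{Upper bounds}

\subsection{Upper bound for part (a)}

We first deal with points in a small ball. Here we use the dominating set colouring of Bacs\'o et al.~\cite{BGGPS}, which is also one of the tools in~\cite{MMP}.

\begin{lemma}\label{lem:small}
If the vertices of a geometric graph $G$ in $\R^d$ lie in a ball of radius $1/\sqrt2$, then $\chi_c(G)\le d+2$.
\end{lemma}

\begin{proof}
Centre the ball at the origin. Non-adjacent vertices $x,y$ satisfy $|x-y|^2>1\ge|x|^2+|y|^2$, so $\ip xy<0$. At most $d+1$ vectors in $\R^d$ can have pairwise negative inner products. Hence a maximal independent set $\{x_1,\dots,x_j\}$ has $j\le d+1$. Give these vertices colour $0$, and give any other vertex the least $i$ for which it is adjacent to $x_i$. Colour $0$ contains no edge, and a clique of colour $i\ge1$ can be enlarged by $x_i$.
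\end{proof}

Next we cover space by well separated small pieces. We use shrunken Voronoi cells, following Prosanov's proof~\cite{Pros} of the Larman--Rogers bound on the chromatic number of $\R^d$.

\begin{theorem}
We have $\chi_c(\R^d)\le d^3(1+\sqrt2)^d$.
\end{theorem}

\begin{proof}
Put $R=1+1/\sqrt2$ and $\theta=1/(1+\sqrt2)$, so that $\theta R=1/\sqrt2$ and $(1-\theta)R=1$. In the torus $\R^d/4\Z^d$ take a maximal set of points at mutual distances greater than $R$, and lift it to a periodic set $Y\subseteq\R^d$. The Voronoi cell $V_y$ of $y\in Y$ is convex and satisfies $B(y,R/2)\subseteq V_y\subseteq B(y,R)$.

Call $C_y=y+\theta(V_y-y)$ a \emph{piece}, and let $C$ be the union of the pieces. Each piece lies in a ball of radius $1/\sqrt2$. Projecting onto the line through $y$ and $y'$ shows that distinct pieces $C_y,C_{y'}$ are at distance at least $(1-\theta)|y-y'|>1$.

Define $C'$ in the same way, with $\theta'=(1-1/d)\theta$ in place of $\theta$. Its density is $\theta'^d\ge\theta^d/4$. Since $(\theta-\theta')R/2\ge1/(3d)$, convexity gives $C'+B(0,1/(3d))\subseteq C$. Choose a grid of at most $e^{2d\log d}$ points such that every point of the torus is within $1/(3d)$ of the grid. Take $T=\lceil9\theta^{-d}d\log d\rceil$ independent uniform translates of $C'$. A given grid point is missed with probability at most $e^{-(9/4)d\log d}$, so some choice of translates covers the grid. The same translates of $C$ cover $\R^d$.

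Now let $G$ be a geometric graph, and assign each vertex to the first translate that contains it. Give each translate its own palette of $d+2$ colours. In each piece of each translate, colour the subgraph induced by the assigned vertices using Lemma~\ref{lem:small}. A monochromatic clique lies within one of these subgraphs. If it has at least two vertices, it is not maximal there, and so it is not maximal in $G$. We have used $T(d+2)\le d^3(1+\sqrt2)^d$ colours.
\end{proof}

\subsection{Upper bounds for parts (b) and (c)}

In part (b), each degree is stochastically at most a binomial variable with mean $\rho\ge d^5$. By Chernoff's bound (see~\cite{JLR}) it exceeds $2\rho$ with probability at most $e^{-\rho/3}$. As $n=\rho L^d/v\le d^{3d}$, whp all degrees are at most $2\rho$, and so $\chi(G)\le3\rho$.

For part (c), let $G$ have no cycle of length at most $g$, suppose that $\chi(G)\ge3$, and put $t=\lfloor(g-1)/2\rfloor$. Pass to an induced subgraph of minimum degree at least $\chi(G)-1$, and fix a vertex $x$ in it. There is no cycle of length at most $2t+1$. So there are at least $(\chi(G)-2)^t$ vertices at graph distance exactly $t$ from $x$, and they form an independent set. The balls of radius $1/2$ around them are disjoint and lie in $B(x,t+1/2)$. Therefore $(\chi(G)-2)^t\le(2t+1)^d\le g^d$, as required.

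\section{Lower bounds}

All three lower bounds will follow from an upper bound on $\mcf(G)$ for a random geometric graph $G$ (Theorem~\ref{thm:mcf}). We begin with the deterministic estimates that it needs.

\subsection{Counting edges and their extensions}

Let $b=1+3/d$. For $z\in\R^d$ define self-adjoint operators on the real space $L^2(\R^d)$ by
\[
Kf(x)=\int f(x+u)\,d\sigma(u),\qquad M_zf=\one_{B(z,b)}\,K\big(\one_{B(z,b)}f\big).
\]
If $f$ is the indicator of a set, then $\ip f{Kf}$ measures the pairs at distance $1$ in that set, and $\ip f{M_zf}$ measures those pairs that lie in $B(z,b)$. We have $\|K\|\le1$, and $K$ is the Fourier multiplier with symbol $\Omega_d(|\xi|)$.

Our first lemma says that sets of density well above $\ell$ contain many such pairs. It is the Fourier argument used for distance-avoiding sets in~\cite{OV,BPT}.

\begin{lemma}\label{lem:edges}
Let $L\ge2d$, and let $f$ be the indicator of a subset of $[0,L]^d$ of volume $\alpha L^d$. Then $\ip f{Kf}\ge\alpha(\alpha/e-\ell)L^d$.
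\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bessel}, the operator $T=K+\ell I$ is positive semidefinite. Let $f_0$ be the indicator of $[-1,L+1]^d$. Then $\ip f{Tf_0}=(1+\ell)\alpha L^d$ and
\[
\ip{f_0}{Tf_0}\le(1+\ell)(L+2)^d\le(1+\ell)eL^d .
\]
The Cauchy--Schwarz inequality for $T$ gives $\ip f{Tf}\ge\alpha^2L^d/e$. Now subtract $\ell\|f\|^2=\ell\alpha L^d$.
\end{proof}

To apply Lemma~\ref{lem:matrix} we need the norm, the mean and the variance of $M_z$. The first two are straightforward.

\begin{lemma}\label{lem:norm}
\begin{itemize}
\item[(i)] For every $z$ we have $\|M_z\|\le d\ell$.
\item[(ii)] If $f\ge0$, then $\int_{\R^d}\ip f{M_zf}\,dz\le d\,v\,\ell\,\ip f{Kf}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take $z=0$. Let $x$ and $y=x+u$ be non-zero points of $B(0,b)$, where $|u|=1$. Let $\phi$ be the angle between $x$ and $y$, let $p=|x||y|\le b^2$, and let $c=\ip ux/|x|$. The cosine rule shows that $a=p(1-\cos\phi)$ is at most $1/2$. Also $1-c^2=|y|^2\sin^2\phi$. Hence
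\[
(1-c^2)\frac{|x|}{|y|}=p\sin^2\phi=a\Big(2-\frac ap\Big)\le1-\frac1{4b^2}\le\frac34\Big(1+\frac2d\Big).
\]
Put $\varphi(x)=|x|^{-(d-3)/2}$. For fixed $x$, the length $|y|$ depends only on $c$. So by \eqref{eq:density},
\[
\int_{|x+u|\le b}\frac{\varphi(x+u)}{\varphi(x)}\,d\sigma(u)\le2\sqrt d\,\Big(\frac34\Big(1+\frac2d\Big)\Big)^{(d-3)/2}\le d\ell .
\]
We now use Schur's test. Integrating the inequality
\[
2|f(x)f(y)|\le f(x)^2\frac{\varphi(y)}{\varphi(x)}+f(y)^2\frac{\varphi(x)}{\varphi(y)}
\]
over all pairs as above gives $|\ip f{M_0f}|\le d\ell\|f\|^2$.

For (ii), note that if $|x-y|=1$, then $B(x,b)\cap B(y,b)$ lies in the ball of radius $\sqrt{b^2-1/4}$ around $(x+y)/2$. This ball has volume $O(v\ell)$, and the claim follows by integrating over $z$ first.
\end{proof}

For the variance, a bound in terms of $\|f\|^2$ alone would be too weak. We need a comparison with $K$ at every frequency.

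\begin{lemma}\label{lem:var}
For every $f\in L^2(\R^d)$,
\[
\int_{\R^d}\|M_zf\|^2\,dz\le d^3v\,\ell^2\big(\ip f{Kf}+2\ell\|f\|^2\big).
\]
\end{lemma}

\begin{proof}
For $|w|\le b$, let $\sigma_w$ be the restriction of $\sigma$ to $\{u:|w+u|\le b\}$, and let $\widehat\sigma_w(\xi)=\int e^{i\ip\xi u}d\sigma_w(u)$. If $w=x-z$, then $M_zf(x)=\int f(x+u)\,d\sigma_w(u)$ when $|w|\le b$, and $M_zf(x)=0$ otherwise. By Plancherel's theorem, with the unitary Fourier transform $\widehat f$,
\[
\int\|M_zf\|^2dz=\int\psi(\xi)|\widehat f(\xi)|^2d\xi,\qquad\text{where }\psi(\xi)=\int_{|w|\le b}|\widehat\sigma_w(\xi)|^2dw .
\]
Fix $\xi\ne0$ and put $s=\min\{|\xi|/d,\,1/2\}$. We shall prove that
\begin{equation}\label{eq:psi}
\psi(\xi)\le d^3v\,\ell^2e^{-3ds^2/4}.
\end{equation}
This suffices, because Lemma~\ref{lem:bessel} gives $e^{-3ds^2/4}\le\Omega_d(|\xi|)+2\ell$. Indeed, for $|\xi|\le d/2$ this follows from the lower bound on $\Omega_d$, and for $|\xi|>d/2$ we have $e^{-3d/16}\le\ell\le\Omega_d(|\xi|)+2\ell$.

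Fix $w$ with $0<|w|\le b$, and let $\mu$ be the squared sine of the angle between $w$ and $\xi$. For a unit vector $u$ write $c=-\ip uw/|w|$ and $\lambda=1-c^2$. Then $|w+u|\le b$ holds exactly when
\begin{equation}\label{eq:adm}
|w|^2+1-2|w|c\le b^2 .
\end{equation}
Given $c$, the conditional mean of $e^{i\ip\xi u}$ has modulus $|\Omega_{d-1}(|\xi|\sqrt{\lambda\mu})|$. By Lemma~\ref{lem:bessel}, the square of this modulus is at most
\[
\max\{e^{-|\xi|^2\lambda\mu/d},\ \ell^2\}\le e^{-ds^2\lambda\mu},
\]
where we used $\ell^2\le e^{-d/4}$. Put $\theta=s^2\mu\le1/4$. By \eqref{eq:density},
\begin{equation}\label{eq:cap}
|w|^{d-3}\,|\widehat\sigma_w(\xi)|^2\le4d\,\max_c\big(|w|\,\lambda\,e^{-\theta\lambda}\big)^{d-3},
\end{equation}
the maximum being over $c\in[-1,1]$ satisfying \eqref{eq:adm}.

\medskip
\noindent\emph{Claim.} For each such $c$ we have $|w|\lambda e^{-\theta\lambda}\le\frac34(1+14/d)\,e^{-3\theta/4}$.
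\smallskip

If $\lambda\le3/4$, this holds because $|w|\le b$ and $\lambda e^{-\theta\lambda}$ is increasing on $[0,1]$. If $\lambda>3/4$, it is enough to show that $|w|\lambda\le3/4+10/d$, and we may assume that $|w|>3/4$. As $b^2-1\le7/d$, condition \eqref{eq:adm} gives $c\ge|w|/2-5/d>0$. Also $c<1/2$, since $\lambda>3/4$. The function $2c(1-c^2)$ is increasing on $[0,1/2]$, so
\[
|w|\lambda\le2c(1-c^2)+10/d\le3/4+10/d .
\]
This proves the claim.

\medskip
By the claim, the right side of \eqref{eq:cap} is $O(d\,\ell^2e^{-3ds^2\mu/4})$. We integrate over $w$ in polar coordinates. The unit sphere has area $dv$, and $\mu=1-\zeta^2$, where $\zeta$ has the density \eqref{eq:density}. Hence
\[
\psi(\xi)=O(d^{5/2}v\,\ell^2)\cdot\max_{0\le\mu\le1}\mu^{(d-3)/2}e^{-3ds^2\mu/4}.
\]
Since $(d-3)/2\ge3d/16\ge3ds^2/4$, the maximum is attained at $\mu=1$. This gives \eqref{eq:psi}.
\end{proof}

\subsection{Lower bounds for parts (a) and (b)}

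In this subsection $G\in\G_d(n,L_0)$, where
\begin{equation}\label{eq:range}
2d\le L_0\le d^2\qquad\text{and}\qquad\rho=nv/L_0^d\le d^{-3}\ell^{-1}.
\end{equation}
We dilate everything by $r=1+2/d$. Thus the vertices $x_1,\dots,x_n$ are uniform in $[0,L]^d$, where $L=rL_0$, and they are adjacent at distance at most $r$. Since $r^d\le e^2<8$,
\begin{equation}\label{eq:intensity}
\rho/8\le nv/L^d\le\rho .
\end{equation}

Partition $[0,L]^d$ into $m=\lceil Ld^{3/2}\rceil^d$ congruent cubes, called \emph{cells}. Their side $h$ satisfies $d^{-3/2}/2\le h\le d^{-3/2}$, so each has diameter at most $1/d$. Note that
\[
n\le L^dd^{d/2}\le m\le e^{d^2/2}.
\]

Call a finite set $Z\subseteq\R^d$ \emph{tame} if the indicator $f$ of every union of cells satisfies
\begin{equation}\label{eq:tame}
\sum_{z\in Z}\ip f{M_zf}\le\tfrac12\ip f{Kf}+2d^3\ell\,\|f\|^2 .
\end{equation}
The terms on the left are non-negative, so subsets of tame sets are tame.

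\begin{lemma}\label{lem:tame}
Whp the set $\{x_1,\dots,x_n\}$ is tame.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the $m$-dimensional space of functions that are constant on cells and vanish outside $[0,L]^d$. On this space put $X_i=(d\ell)^{-1}\Pi M_{x_i}\Pi$. By Lemma~\ref{lem:norm}(i) we have $\|X_i\|\le1$, so we may apply Lemma~\ref{lem:matrix} with $\tau=d^2$. As $\|\Pi M_zf\|\le\|M_zf\|$, with probability at least $1-e^{-d^2/2}$ every $f$ in the space satisfies
\[
\sum_{i=1}^n\ip f{M_{x_i}f}\le n\,\E\ip f{M_{x_1}f}+\frac n{d\ell}\,\E\|M_{x_1}f\|^2+d^3\ell\,\|f\|^2 .
\]
For $f\ge0$, each expectation is at most $L^{-d}$ times the corresponding integral over $\R^d$. By \eqref{eq:intensity} and Lemmas~\ref{lem:norm}(ii) and~\ref{lem:var}, the right side is then at most
\[
d\rho\ell\,\ip f{Kf}+d^2\rho\ell\,\big(\ip f{Kf}+2\ell\|f\|^2\big)+d^3\ell\,\|f\|^2 .
\]
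Since $\rho\ell\le d^{-3}$, inequality \eqref{eq:tame} follows.
\end{proof}

For cells $P$ and $Q$ put $\omega(P,Q)=\ip{\one_P}{K\one_Q}$. Say that a point $z$ \emph{blocks} the pair $PQ$ if $P\cup Q\subseteq B(z,b)$. For a finite set $Z$, let $H_Z$ be the graph on the cells in which $PQ$ is an edge when $\omega(P,Q)>0$ and no point of $Z$ blocks $PQ$. There are no loops, since cells have diameter less than $1$.

The graph $H_Z$ is designed to have the following property:
\begin{equation}\label{eq:design}
\parbox{0.85\textwidth}{if $PQ$ is an edge of $H_Z$, and $x\in P$ and $y\in Q$, then $|x-y|\le r$, and no point of $Z$ is within distance $r$ of both $x$ and $y$.}
\end{equation}
Indeed, some point of $P$ is at distance $1$ from some point of $Q$, so $|x-y|\le1+2/d$. Also, a point within distance $r$ of both $x$ and $y$ would block $PQ$, because $r+1/d=b$.

\begin{lemma}\label{lem:dense}
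Let $Z$ be tame, and put $\beta=v/(d^2L^d)$. Every set of $a\ge d^4\ell m$ cells spans at least $\beta a^2/2$ edges of $H_Z$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of the union of these cells, and put $\alpha=a/m\ge d^4\ell$. If $z$ blocks $PQ$, then $\omega(P,Q)=\ip{\one_P}{M_z\one_Q}$. Consider the sum of $\omega(P,Q)$ over the ordered pairs of our cells that are adjacent in $H_Z$. By \eqref{eq:tame} and Lemma~\ref{lem:edges}, it is at least
\[
\ip f{Kf}-\sum_{z\in Z}\ip f{M_zf}\ \ge\ \Big(\frac\alpha{2e}-\frac\ell2-2d^3\ell\Big)\alpha L^d\ \ge\ \frac{\alpha^2L^d}6 .
\]
The part of a unit sphere that lies in a cell belongs to the boundary of a convex subset of that cell. Surface area is monotone on convex sets, so this part has area at most $2dh^{d-1}$. Therefore
\[
\omega(P,Q)\le h^d\cdot\frac{2dh^{d-1}}{dv}\le\frac{4d^{3/2}h^{2d}}v .
\]
Since $m=(L/h)^d$, the number of ordered adjacent pairs is at least $a^2v/(24d^{3/2}L^d)\ge\beta a^2$.
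\end{proof}

We are now ready for the union bound over vertex sets.

\begin{theorem}\label{thm:mcf}
Under the conditions \eqref{eq:range}, whp $\mcf(G)\le30d^4n/\rho$.
\end{theorem}

\begin{proof}
Put $\alpha=d^4/\rho$. We may assume that $\alpha<1/30$, as otherwise there is nothing to prove. Note that $\alpha\ge d^4\ell$ and $\log(1/\alpha)\le\log(1/\ell)\le d/6$. With $\beta$ as in Lemma~\ref{lem:dense}, let
\[
k=\lceil30\alpha n\rceil,\qquad t=\lceil\beta^{-1}\log(1/\alpha)\rceil .
\]
By \eqref{eq:intensity} we have $\beta^{-1}\le8d^2n/\rho$, so $t\le2d^3n/\rho=2\alpha n/d$. Consequently $t\le\min\{k,\alpha m\}$ and $t\log(1/\alpha)\le k/2$.

Fix a set $S\subseteq[n]$ of size $k$, which we identify with the corresponding set of vertices. Let $Z=\{x_i:i\notin S\}$. Suppose that for some $i,j\in S$ the cells of $x_i$ and $x_j$ are adjacent in $H_Z$. By \eqref{eq:design}, $x_ix_j$ is an edge of $G$ whose ends have no common neighbour outside $S$. Any maximal clique containing this edge therefore lies inside $S$. So if $S$ is maximal-clique-free, no two of the cells occupied by its points are adjacent in $H_Z$.

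Now expose $Z$, and suppose that it is tame. The cells of the $k$ remaining points are still independent and uniform. Lemmas~\ref{lem:KW} and~\ref{lem:dense} give
\[
\Prob(S\text{ is maximal-clique-free and }Z\text{ is tame})\le2^k(2\alpha)^{k-t}.
\]
If the whole point set is tame, then $Z$ is tame for every choice of $S$. Hence the probability that the whole point set is tame and $\mcf(G)\ge k$ is at most
\[
\binom nk2^k(2\alpha)^{k-t}\le\Big(\frac{4e\alpha n}k\Big)^k\alpha^{-t}\le e^{-k}e^{k/2}=o(1).
\]
Here we used $4e/30<1/e$ and $k\ge n/\rho=L_0^d/v\to\infty$. By Lemma~\ref{lem:tame}, whp $\mcf(G)\le k-1<30\alpha n$.
\end{proof}

Together with \eqref{eq:basic}, this proves the lower bound in part (b). For part (a), take $L_0=2d$, and let $n$ be the largest integer allowed by \eqref{eq:range}. Then $\rho\ge\frac12d^{-3}\ell^{-1}$, so whp
\[
\chi_c(G)\ge\frac{\ell^{-1}}{60d^7}\ge d^{-8}(2/\sqrt3)^d .
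\]

\subsection{Lower bound for part (c)}

We return to the adjacency threshold $1$ and apply the deletion method of Erd\H os~\cite{E59}. Fix $c$ with $1<c<c_g$, and take $G\in\G_d(n,2d)$ with $\rho\sim c^d$. Since $c_g\le b_3<2/\sqrt3$, Theorem~\ref{thm:mcf} applies.

For $3\le j\le g$, let $I_j$ be the volume of the set of $(u_1,\dots,u_{j-1})\in(\R^d)^{j-1}$ such that each $u_i$ and their sum have length at most $1$. The expected number of $j$-cycles in $G$ is at most $n(\rho/v)^{j-1}I_j$. Put $\eta=(j-1)/(2j)$. The quadratic form $\sum_iy_i^2+(\sum_iy_i)^2$ on $\R^{j-1}$ has determinant $j$, so
\begin{align*}
I_j&\le\int\exp\Big(\eta d\Big(j-\sum_i|u_i|^2-\Big|\sum_iu_i\Big|^2\Big)\Big)\,du_1\cdots du_{j-1}\\
&=\Big(\frac{\pi e}{\eta d}\Big)^{(j-1)d/2}j^{-d/2}
=\Big(\Big(\frac{2\pi e}d\Big)^{d/2}b_j^{-d}\Big)^{j-1}
\le\big(d\,v\,b_j^{-d}\big)^{j-1}.
\end{align*}
The expected number of $j$-cycles is thus at most $n(d\rho\,b_j^{-d})^{j-1}=o(n)$.

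So whp we can destroy all cycles of length at most $g$ by deleting at most $n/2$ vertices. What remains is again a geometric graph. Its independent sets are maximal-clique-free in $G$, and so whp they have size at most $30d^4n/\rho$. Its chromatic number is therefore at least $\rho/(60d^4)$. As $c<c_g$ was arbitrary, this completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

We have found the order of $\log\chi_c(\R^d)$, but not the leading constant. Two questions seem natural.

\begin{itemize}
\item Does $\chi_c(\R^d)^{1/d}$ tend to $2/\sqrt3$? If $xy$ and $xy'$ are distinct maximal cliques of a geometric graph, then $|y-y'|>1$, so the angle at $x$ exceeds $60^\circ$. Thus the maximal cliques of size two form a graph whose maximum degree is at most the kissing number $\kappa_d$, and on their own they force at most $\kappa_d+1$ colours. The classical Chabauty--Shannon--Wyner lower bound for $\kappa_d$ also has base $2/\sqrt3$ (see~\cite{JJP}). So any improvement of our base that uses only maximal cliques of size two would improve that bound exponentially. Is it true that $\chi_c(\R^d)\le e^{o(d)}\kappa_d$?
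\item Part (b) ends, up to a polynomial factor, at the density where most edges begin to lie in triangles. At the corresponding point for binomial random graphs, the clique chromatic number falls by a power of $n$~\cite{MMP,LMW}. What is the exponential growth rate of $\chi_c(G)$ for $G\in\G_d(n,L)$ when $\rho=c^d$ with $c>2/\sqrt3$?
\end{itemize}

\end{document}
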